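\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Def}[Th]{Definition}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Corol}[Th]{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}

\DeclareMathOperator{\res}{res}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\oE}{\mathsf{E}}
\newcommand{\oO}{\mathsf{O}}
\newcommand{\oL}{\mathsf{L}}
\newcommand{\oN}{\mathsf{N}}
\newcommand{\oQ}{\mathsf{Q}}
\newcommand{\oT}{\mathsf{T}}
\newcommand{\oU}{\mathsf{U}}
\newcommand{\oW}{\mathsf{W}}

\title[Sign alternation in characters on cycles]{Sign alternation for characters of symmetric groups and for the inverse Kerov polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The normalized values of an irreducible character of the symmetric group on cycles determine, through universal polynomials, both its values on all other permutations and the free cumulants of its Young diagram. We prove that in both families of polynomials the signs of the coefficients alternate with the degree. The second family is the inverse of Kerov's polynomials.

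The first result comes from a sign rule for the KP hierarchy in its normal form. The second comes from an operator Riccati equation with non-negative coefficients. We also compute all linear terms in the first family and determine which monomials occur in the second.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

\subsubsection{Characters on cycles}
Suitably normalized, the characters of the symmetric groups span an algebra of functions on the set of all Young diagrams. S.~Kerov and G.~Olshanski \cite{KO} showed that it is freely generated by the characters on cycles. These are the easiest values to compute, since a formula of Frobenius gives each of them as a single residue.

\subsubsection{Kerov's polynomials}
A second system of generators is formed by the free cumulants of the diagram, which govern the asymptotics of representations (P.~Biane \cite{Bi1}). Kerov's polynomials express characters in these generators \cite{Bi2}. V.~F\'eray \cite{Fe} proved Kerov's conjecture that, for cycles, their coefficients are non-negative. He also proved the extension to arbitrary permutations proposed by A.~Rattan and P.~\'Sniady \cite{RS}. An explicit counting interpretation was then given in \cite{DFS}.

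\subsubsection{The inverse problem}
Here we go in the other direction, and ask how an arbitrary character value, or a free cumulant, is recovered from the values on cycles. The first question was studied recently by Lee Tae Young \cite{Lee}, who found one coefficient of the relevant polynomials and applied them to zeros of characters.

In both questions one inverts a triangular system with non-negative coefficients: either the expansion of a product of conjugacy classes \cite{IK}, or Kerov's polynomials. Terms of opposite signs then contribute to the same coefficient, so the known positivity results do not predict the outcome. We determine all the signs. To our knowledge, these rules are new.

\subsection{Normalized characters}
Let $\lambda$ be a Young diagram with $n$ boxes and $\mu$ a partition of size $|\mu|$ with $l(\mu)$ parts. We set
\[
\Sigma_\mu(\lambda)=n(n-1)\cdots(n-|\mu|+1)\,\frac{\chi^\lambda(\mu\cup 1^{n-|\mu|})}{\chi^\lambda(1^n)},
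\]
which is read as $0$ if $|\mu|>n$. The connected characters $\Sigma'_\mu$ are defined by
\begin{equation}\label{eqconn}
\Sigma_\mu=\sum_{\Pi}\ \prod_{B\in\Pi}(-1)^{|B|-1}\,\Sigma'_{(\mu_i)_{i\in B}},
\end{equation}
where $\Pi$ runs over the set partitions of $\{1,\dots,l(\mu)\}$. For instance $\Sigma'_{k,l}=\Sigma_k\Sigma_l-\Sigma_{k,l}$.

Let $x_1,\dots,x_d$ be the contents of the boxes that can be added to $\lambda$, and $y_1,\dots,y_{d-1}$ those of the boxes that can be removed. Put $H(z)=\prod(z-x_i)/\prod(z-y_i)$. The free cumulants $R_2,R_3,\dots$ are defined by
\begin{equation}\label{eqdefR}
z=u^{-1}+\sum_{j\ge2}R_j\,u^{j-1},\qquad u=1/H(z).
\end{equation}
We give degree $j$ to $R_j$ and degree $k+1$ to $\Sigma_k$. Each $\Sigma_\mu$ is a polynomial in the $R_j$ with integer coefficients. For a cycle it is Kerov's polynomial $K_k$, which equals $R_{k+1}$ plus terms of lower degree and has no constant term \cite{Bi2}. Hence $R_n$, $\Sigma_\mu$ and $\Sigma'_\mu$ are, in a unique way, polynomials in $\Sigma_1,\Sigma_2,\dots$ with integer coefficients.

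\begin{Def}
A polynomial in $\Sigma_1,\Sigma_2,\dots$ is \emph{alternating of degree $d$} if it has the form $\sum_{g\ge0}(-1)^gA_g$, where $A_g$ is homogeneous of degree $d-2g$ and has non-negative coefficients.
\end{Def}

A product of alternating polynomials is alternating, and the degrees add.

\subsection{Characters on arbitrary permutations}
Our first main result is the following.

\begin{Th}\label{thchar}
For every non-empty partition $\mu$, the character $\Sigma_\mu$ is alternating of degree $|\mu|+l(\mu)$, and the connected character $\Sigma'_\mu$ is alternating of degree $|\mu|+2-l(\mu)$.
\end{Th}

\noindent Examples:
\begin{align*}
\Sigma_{2,2}&=\Sigma_2^2-(4\Sigma_3+2\Sigma_1^2)+2\Sigma_1;\\
\Sigma_{3,3}&=\Sigma_3^2-(9\Sigma_5+9\Sigma_3\Sigma_1+9\Sigma_2^2+3\Sigma_1^3)+(60\Sigma_3+27\Sigma_1^2)-24\Sigma_1;\\
\Sigma_{2,2,2}&=\Sigma_2^3-(12\Sigma_3\Sigma_2+6\Sigma_2\Sigma_1^2)+(40\Sigma_4+70\Sigma_2\Sigma_1)-120\Sigma_2.
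\end{align*}

The linear terms have a closed form.

\begin{Th}\label{thlin}
Let $f_\mu(x)$ be the polynomial whose value at each positive integer $x$ is
\[
f_\mu(x)=\sum_{q=1}^{x}\ \prod_{i=1}^{l(\mu)}\big(q^{\mu_i}-(q-1)^{\mu_i}\big).
\]
The coefficient of the monomial $\Sigma_j$ in $\Sigma_\mu$ is
\[
(-1)^{l(\mu)-1}\,\frac{(|\mu|-1)!}{(j-1)!}\,[x^j]f_\mu(x).
\]
\end{Th}

The case $j=|\mu|-l(\mu)+1$ is the coefficient found in \cite{Lee}.

\subsection{Inverse Kerov polynomials}
Our second main result is the counterpart of Kerov's conjecture for the inverse change of generators.

\begin{Th}\label{thinv}
For every $n\ge2$, the free cumulant $R_n$ is alternating of degree $n$. Its part of degree $n$ is $\Sigma_{n-1}$. For $g\ge1$, every non-constant monomial of degree $n-2g$ occurs in $R_n$ with a non-zero coefficient.
\end{Th}

\noindent Examples: $R_2=\Sigma_1$, $R_3=\Sigma_2$, $R_4=\Sigma_3-\Sigma_1$, $R_5=\Sigma_4-5\Sigma_2$ and
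\begin{align*}
R_6&=\Sigma_5-(15\Sigma_3+5\Sigma_1^2)+7\Sigma_1;\\
R_7&=\Sigma_6-(35\Sigma_4+35\Sigma_2\Sigma_1)+91\Sigma_2.
\end{align*}
Direct inversion gives the last coefficients as differences: $7=15-8$ and $91=175-84$.

\begin{Corol}
The $n$-th moment and the $n$-th Boolean cumulant of the transition measure of a Young diagram are alternating of degree $n$.
\end{Corol}

\begin{proof}
They are sums of products of free cumulants, over the non-crossing partitions and the irreducible non-crossing partitions of $\{1,\dots,n\}$ respectively.
\end{proof}

\subsection{A sign rule for the KP hierarchy}
Theorem \ref{thchar} uses very little about characters. Let $F$ be a formal power series in $t_1,t_2,\dots$ over a commutative $\Q$-algebra. Write $\partial_k=\partial/\partial t_k$, $F_\mu=\partial_{\mu_1}\partial_{\mu_2}\cdots F$ and $\nabla_a=\sum_{k\ge1}a^k\partial_k/k$. We call $F$ a \emph{KP potential} if
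\begin{equation}\label{eqfay}
(e^{\nabla_a}-1)(e^{\nabla_b}-1)F=-\log\Big(1-\frac{ab}{a-b}\,(e^{\nabla_a}-e^{\nabla_b})\,\partial_1F\Big)
\end{equation}
as power series in $a$ and $b$. This is the differential Fay identity for the function $\tau$ given by $F(t)=-\log\tau(-t)$, and it is equivalent to the KP hierarchy \cite{AvM,TT}.

For $j,r\ge1$, put $w_{j,r}=\partial_1^r\partial_jF$. We give this quantity the \emph{weight} $j+r$ and the \emph{excess} $r-1$, and extend both additively to monomials.

\begin{Th}\label{thkp}
Let $l(\mu)\ge2$. There are polynomials $A_{\mu,g}$ in the $w_{j,r}$ with non-negative rational coefficients, homogeneous of weight $|\mu|$ and of excess $l(\mu)-2+2g$, such that every KP potential satisfies
\[
F_\mu=\sum_{g\ge0}(-1)^gA_{\mu,g}.
\]
\end{Th}

The case $\mu=(2,2)$ is the KP equation $F_{2,2}=\frac43w_{3,1}+2w_{1,1}^2-\frac13w_{1,3}$. The existence of such polynomial expressions is due to B.~Dubrovin and S.~Natanzon \cite{DN}. Deriving a normal form from the logarithm of Fay's identity is the approach of Natanzon and A.~Zabrodin \cite{NZ}, and the hierarchy in these coordinates is related to intersection numbers in \cite{BRZ}. What we add is the control of the signs.

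\subsection{What is not proved}
Our recursions are free of subtractions once the signs are extracted, but they involve Bernoulli numbers. They do not show what the integer coefficients in theorems \ref{thchar} and \ref{thinv} count, so we obtain no analogue of the combinatorial interpretations of \cite{Fe,DFS}. The arguments also do not cover Jack characters.

\subsection{Organization of the article}
Section \ref{sectkp} proves theorems \ref{thkp} and \ref{thchar}. In section \ref{sectjac}, we realize the Jacobian matrix of Kerov's polynomials as an operator on power series. In section \ref{sectinv}, we invert it without subtractions and obtain the signs in theorem \ref{thinv}. Section \ref{sectcoef} contains the proofs of theorem \ref{thlin} and of the non-vanishing statement in theorem \ref{thinv}.

\section{Fay's identity and characters}\label{sectkp}

\subsection{A centered form of the identity}
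Put $\Sh(x)=\frac{\sinh(x/2)}{x/2}$. For $r\ge1$, define rational numbers $m_{\mathbf p,\mathbf q}$, indexed by pairs of $r$-tuples of non-negative integers, by
\begin{equation}\label{eqM}
\frac{\Sh(x_1-y_1)\cdots\Sh(x_r-y_r)}{\Sh(x_1+\dots+x_r)\,\Sh(y_1+\dots+y_r)}=\sum_{\mathbf p,\mathbf q}m_{\mathbf p,\mathbf q}\prod_{i=1}^r x_i^{p_i}y_i^{q_i}.
\end{equation}

\begin{Prop}\label{propcenter}
Let $F$ be a KP potential and
\[
X=\sum_{k,l\ge1}\frac{a^kb^l}{k+l-1}\,F_{k+l-1,1}.
\]
Then
\begin{equation}\label{eqcenter}
\sum_{k,l\ge1}\frac{a^kb^l}{kl}\,F_{k,l}=\sum_{r\ge1}\frac1r\sum_{\mathbf p,\mathbf q}m_{\mathbf p,\mathbf q}\prod_{i=1}^r\nabla_a^{p_i}\nabla_b^{q_i}X .
\end{equation}
\end{Prop}

\begin{proof}
The operators $\nabla_a$ and $\nabla_b$ are commuting derivations which raise the order in $(a,b)$. So power series in them are well defined, and $e^{-(\nabla_a+\nabla_b)/2}$ is a ring automorphism. We apply it to \eqref{eqfay}. Since $X=\frac{ab}{a-b}(\nabla_a-\nabla_b)\partial_1F$, the result is
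\[
\Sh(\nabla_a)\,\Sh(\nabla_b)\,\nabla_a\nabla_bF=\sum_{r\ge1}\frac1r\big(\Sh(\nabla_a-\nabla_b)X\big)^r .
\]
Now apply $\Sh(\nabla_a)^{-1}\Sh(\nabla_b)^{-1}$. By the Leibniz rule, $\nabla_a$ acts on a product of $r$ factors as $x_1+\dots+x_r$, where $x_i$ is its action on the $i$-th factor. The same holds for $\nabla_b$, and \eqref{eqcenter} follows.
\end{proof}

\subsection{Signs}

\begin{Lem}\label{lemM}
The number $m_{\mathbf p,\mathbf q}$ vanishes if $\sum(p_i+q_i)$ is odd. If this sum is $2g$, then $(-1)^gm_{\mathbf p,\mathbf q}\ge0$.
\end{Lem}

\begin{proof}
The series \eqref{eqM} is even. Multiplying all variables by $\sqrt{-1}$ replaces $\Sh$ by $s(x)=\frac{\sin(x/2)}{x/2}$, and we must show that the new series has non-negative coefficients. It equals
\[
\frac{\prod_i s(x_i)}{s(\sum_i x_i)}\cdot\frac{\prod_i s(y_i)}{s(\sum_i y_i)}\cdot\prod_i\frac{s(x_i-y_i)}{s(x_i)s(y_i)} .
\]
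We have $\frac12\cot\frac x2=\frac1x-\sum_{h\ge1}c_hx^{2h-1}$, where $c_h=|B_{2h}|/(2h)!>0$. So $-\log s(x)=\sum_h c_hx^{2h}/(2h)$, and the first factor is
\[
\exp\sum_{h\ge1}\frac{c_h}{2h}\Big(\big(\textstyle\sum_i x_i\big)^{2h}-\sum_i x_i^{2h}\Big).
\]
It has non-negative coefficients, and so has the second. The remaining factors have the same property, because
\[
\frac{s(x-y)}{s(x)s(y)}=\frac{xy}{2}\cdot\frac{\cot\frac y2-\cot\frac x2}{x-y}=1+xy\sum_{h\ge1}c_h\,\frac{x^{2h-1}-y^{2h-1}}{x-y}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of theorem \ref{thkp}]
Say that an expression in the derivatives of $F$ has \emph{type $(N,e)$} if it equals $\sum_{g\ge0}(-1)^gA_g$ for all KP potentials, where $A_g$ is a fixed polynomial in the $w_{j,r}$ with non-negative rational coefficients, of weight $N$ and excess $e+2g$. Three facts are immediate:
\begin{itemize}
\item types add under multiplication;
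\item $\partial_1$ adds $(1,1)$ to the type;
\item if $f$ has type $(N,e+2g)$, then $(-1)^gf$ has type $(N,e)$.
\end{itemize}

We prove by induction on $N$ that $F_{k,l}$ has type $(N,0)$ when $k+l=N$. Assume this for all smaller values of $k+l$. We claim:
\begin{equation}\label{eqflow}
\text{if $f$ has type $(N',e)$ and $N'+k\le N$, then $\partial_kf$ has type $(N'+k,e+1)$.}
\end{equation}
By the Leibniz rule, it is enough to check this for $f=w_{j,r}$ with $j+r+k\le N$. As $r\ge1$, we have $j+k<N$. So $\partial_kw_{j,r}=\partial_1^rF_{j,k}$ has type $(j+k+r,r)$, as required.

Applying \eqref{eqflow} repeatedly to $w_{j,1}$, we see that $F_\nu$ has type $(|\nu|,l(\nu)-2)$ whenever $|\nu|\le N$, $l(\nu)\ge2$ and $\nu$ has a part equal to $1$.

The coefficient of $a^{k'}b^{l'}$ in $\nabla_a^p\nabla_b^qX$ is a non-negative combination of derivatives $F_\nu$ with $|\nu|=k'+l'$, with $l(\nu)=p+q+2$, and with a part equal to $1$. For $k'+l'\le N$, it therefore has type $(k'+l',p+q)$. Now take the coefficient of $a^kb^l$ in \eqref{eqcenter}, with $k+l=N$. A product with $\sum(p_i+q_i)=2g$ contributes an expression of type $(N,2g)$, and by lemma \ref{lemM} it is multiplied by a number of sign $(-1)^g$. So $F_{k,l}$ has type $(N,0)$.

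This completes the induction, and \eqref{eqflow} now holds with no restriction on the weight. Applying it to $F_{\mu_1,\mu_2}$ shows that $F_\mu$ has type $(|\mu|,l(\mu)-2)$.
\end{proof}

\subsection{Back to characters}

\begin{proof}[Proof of theorem \ref{thchar}]
Fix a diagram $\lambda$ with $n$ boxes. Let $\tau(t)$ be the multiple $\frac{n!}{\chi^\lambda(1^n)}s_\lambda$ of the Schur function, evaluated at the power sums $p_k=kt_k+\delta_{k,1}$. On symmetric functions, $\partial_k$ is the adjoint of multiplication by $p_k$. Hence $\tau(0)=1$ and
\[
\partial_{\mu_1}\partial_{\mu_2}\cdots\tau\,(0)=\Sigma_\mu(\lambda).
\]

Schur functions and their translates are tau functions of the KP hierarchy (M.~Sato, see \cite{MJD}). So $\tau$ satisfies the differential Fay identity \cite{AvM,TT}: with $[a]=(a,a^2/2,a^3/3,\dots)$,
\[
\frac{ab}{a-b}\,\partial_1\log\frac{\tau(t-[a])}{\tau(t-[b])}=1-\frac{\tau(t)\,\tau(t-[a]-[b])}{\tau(t-[a])\,\tau(t-[b])}.
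\]
Replacing $t$ by $-t$, we find that $F(t)=-\log\tau(-t)$ satisfies \eqref{eqfay}. By \eqref{eqconn} and the exponential formula, $F_\mu(0)=\Sigma'_\mu(\lambda)$.

The function $\partial_j\log s_\lambda$ is homogeneous of degree $-j$. Therefore
\[
F_j(t_1,0,0,\dots)=\Sigma_j(\lambda)\,(1-t_1)^{-j},
\]
which gives
\begin{equation}\label{eqw}
w_{j,r}(0)=\frac{(j+r-1)!}{(j-1)!}\,\Sigma_j(\lambda).
\end{equation}
Under this substitution, a monomial of weight $N$ and excess $e$ becomes a positive multiple of a monomial of degree $N-e$ in the $\Sigma_j$. So theorem \ref{thkp} shows that $\Sigma'_\mu$ is alternating of degree $|\mu|+2-l(\mu)$ when $l(\mu)\ge2$. For $l(\mu)=1$ this is trivial.

Finally, consider the term of \eqref{eqconn} indexed by $\Pi$, and put $h=l(\mu)-|\Pi|$. It is $(-1)^h$ times an alternating polynomial of degree $|\mu|+l(\mu)-2h$. So it is alternating of degree $|\mu|+l(\mu)$, and so is the sum $\Sigma_\mu$.
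\end{proof}

\section{The Jacobian matrix of Kerov's polynomials}\label{sectjac}

\subsection{Removing the signs}
Let $\A=\Q[R_2,R_3,\dots]$. Equation \eqref{eqdefR} identifies the rings of Laurent series $\A((u))$ and $\A((z^{-1}))$, and $H=1/u$. We write $\res$ for the coefficient of $z^{-1}$. It is invariant under translations of $z$, it vanishes on $u^2\A[[u]]$, and $\res u=1$. Frobenius' formula, in the form given in \cite{Bi2}, reads
\[
K_k=-\frac1k\res\big(H(z)H(z-1)\cdots H(z-k+1)\big).
\]

From now on $i=\sqrt{-1}$. We center this product and make its step imaginary. Put $P_0=1$ and, for $k\ge1$,
\[
P_k(z)=\prod_{j=1}^kH\Big(z+i\big(j-\tfrac{k+1}2\big)\Big),\qquad S_k=-\frac1k\res P_k .
\]
If $i$ is replaced by an indeterminate $h$ of degree $1$, the product is even in $h$ and its residue is homogeneous of degree $k+1$. So $P_k$ has coefficients in $\A$, and $S_k$ is obtained from $K_k$ by multiplying its part of degree $k+1-2g$ by $(-1)^g$. In other words,
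\[
S_k=i^{k+1}K_k(i^{-2}R_2,i^{-3}R_3,\dots).
\]

It follows that $\A=\Q[S_1,S_2,\dots]$. Moreover, the expression of $R_n$ in the $S_k$ is its expression in the $\Sigma_k$, with the part of degree $n-2g$ multiplied by $(-1)^g$. Let $\A_+$ be the set of polynomials in the $S_k$ with non-negative rational coefficients. The sign rule of theorem \ref{thinv} says exactly that $R_n\in\A_+$.

\subsection{Operators}
Following \cite{GR,Bi3}, we expand translations by means of the derivation
\[
D=-\frac{d}{dz}=u^2C\,\frac d{du},\qquad C=\frac1{1-\sum_{j\ge2}(j-1)R_ju^j}.
\]
Thus $Du^m=mCu^{m+1}$ and $f(z-c)=e^{cD}f(z)$.

Let $V=u\A[[u]]$, and let $\oU$ be multiplication by $u$. All our operators on $V$ are $\A$-linear and commute with infinite sums. A sequence of power series $\varphi_k(x)$, $k\ge0$, defines an operator $\langle\varphi_k\rangle:V\to\A[[v]]$ by
\[
\langle\varphi_k\rangle f=\sum_{k\ge0}v^k\res\big(P_k\cdot\varphi_k(D)f\big).
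\]
We need five of them:
\[
\oO_\pm=\Big\langle\sin\frac{(k\pm1)x}2\Big\rangle,\qquad \oE_\pm=\Big\langle\cos\frac{(k\pm1)x}2\Big\rangle,\qquad \oL=\Big\langle x\,\frac{\sin(kx/2)}{\sin(x/2)}\Big\rangle .
\]

We have $P_k=u^{-k}(1+O(u))$ and $D^ru^m=O(u^{m+r})$. So if $\varphi_k(x)=d_kx+O(x^2)$, then $\langle\varphi_k\rangle u^m=m\,d_mv^m+O(v^{m+1})$. In particular,
\begin{equation}\label{eqlead}
\oO_\pm u^m=\frac{m(m\pm1)}2v^m+O(v^{m+1}),\qquad \oL u^m=m^2v^m+O(v^{m+1}).
\end{equation}
Hence $\oO_+$ and $\oL$ are bijections from $V$ onto $v\A[[v]]$.

The operator $\oL$ is the Jacobian matrix that we want to invert.

\begin{Lem}\label{lemjac}
For every derivation $\delta$ of $\A$,
\[
\sum_{k\ge1}k\,\delta(S_k)\,v^k=\oL f,\qquad\text{where } f=\sum_{m\ge1}\frac{\delta(R_{m+1})}m\,u^m .
\]
\end{Lem}

\begin{proof}
Let $\delta$ act on the coefficients of series in $z^{-1}$. It commutes with translations and with $\res$. Applying it to \eqref{eqdefR} gives $\delta u=u^2C\sum_j\delta(R_j)u^{j-1}$, that is, $\delta H/H=-Df$. Therefore
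\[
\delta P_k=-P_k\sum_{j=1}^ke^{-i(j-\frac{k+1}2)D}Df=-P_k\,\frac{\sin(kD/2)}{\sin(D/2)}\,Df .
\]
It remains to take residues.
\end{proof}

\subsection{Two kinds of relations}
Put
\[
\alpha=1-D\cot D,\qquad\beta=\frac D{\sin D},\qquad\gamma=2-D\cot\frac D2,\qquad\eta=\tan\frac D2 .
\]
These are power series in $D$ with non-negative coefficients. The constant term of $\beta$ is $1$, and the other three have no constant term. The addition formulas for sine and cosine, applied for each $k$, give
\begin{align}
\oE_-D&=\oO_+\beta-\oO_-(1-\alpha),\label{T1}\\
\oE_+D&=\oO_+(1-\alpha)-\oO_-\beta,\label{T2}\\
\oL&=(\oO_++\oO_-)\beta,\label{T3}\\
\oL&=\oO_-(2-\gamma)+\oE_-D,\label{T4}\\
\oE_-&=\oE_++(\oO_++\oO_-)\eta.\label{T5}
\end{align}
The relations of the second kind come from cancelling an extreme factor of $P_k$.

\begin{Lem}\label{lemshift}
On $V$, we have $\oO_-\oU=v\,\oO_+$ and $\oE_-\oU=v\,\oE_+$. The values on the element $u$ are
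\[
\oO_-u=0,\qquad \oE_-u=1-\sum_{k\ge1}kS_kv^{k+1}.
\]
\end{Lem}

\begin{proof}
Let $f\in\A[[u]]$ and $k\ge1$. The coefficient of $v^k$ in $(\oE_-+i\oO_-)(uf)$ is
\begin{align*}
\res\Big(P_k(z)\,\frac{f\big(z-i\frac{k-1}2\big)}{H\big(z-i\frac{k-1}2\big)}\Big)&=\res\Big(P_{k-1}\big(z+\tfrac i2\big)f\big(z-i\tfrac{k-1}2\big)\Big)\\
&=\res\Big(P_{k-1}(z)f\big(z-i\tfrac k2\big)\Big).
\end{align*}
For $f\in V$, this is the coefficient of $v^{k-1}$ in $(\oE_++i\oO_+)f$. For $f=1$, it is $\res P_{k-1}$. The coefficient of $v^0$ is $\res(uf)$, which is $0$ in the first case and $1$ in the second. Separating real and imaginary parts gives the lemma.
\end{proof}

\section{Inversion without subtractions}\label{sectinv}

\subsection{A Riccati equation}
An operator $\mathsf M:V\to V$ is called \emph{positive} if $\mathsf Mu^m=O(u^m)$ for all $m$, and if each entry $[u^n]\,\mathsf Mu^m$ is a polynomial with non-negative coefficients in the $R_j$ with $j\le n-m$. Sums and products of positive operators are positive. The operators $\oU,D,\alpha,\beta,\gamma,\eta$ are positive. We write $\mathsf M^\circ$ for $\mathsf M$ with its diagonal entries replaced by zero.

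Define
\[
\oQ=\oO_+^{-1}\oO_-,\qquad\oW=\oL^{-1}\oO_-,\qquad\oN=\alpha+(\oQ\beta)^\circ,\qquad\oT=(1+\oQ)\beta .
\]
By \eqref{eqlead}, the diagonal entries of $\oQ$, $\oW$ and $\oT$ at $u^m$ are respectively
\begin{equation}\label{eqdiag}
\frac{m-1}{m+1},\qquad\frac{m-1}{2m},\qquad\frac{2m}{m+1}.
\end{equation}
By lemma \ref{lemshift}, we have $\oQ u=\oW u=0$.

\begin{Prop}\label{propric}
The operators $\oQ$, $\oN$, $\oT$ and $\oW$ are positive.
\end{Prop}

\begin{proof}
Let $m\ge1$. Equation \eqref{T2} gives $\oE_+Du^m=\oO_+\big(\frac2{m+1}u^m-\oN u^m\big)$. Since $Du^{m+1}=\frac{m+1}m\oU Du^m$, lemma \ref{lemshift} turns this into
\begin{equation}\label{eqkey}
\oE_-Du^{m+1}=\oO_-\Big(\frac2m\,u^{m+1}-\frac{m+1}m\,\oU\oN u^m\Big).
\end{equation}
We compare this with \eqref{T1} and apply $\oO_+^{-1}$. Then we compare it with \eqref{T4} and apply $\oL^{-1}$. The results are
\begin{align}
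\frac{m+2}m\,\oQ u^{m+1}&=\beta u^{m+1}+\oQ\Big(\alpha u^{m+1}+\frac{m+1}m\,\oU\oN u^m\Big),\label{eqric}\\
\frac{2m+2}m\,\oW u^{m+1}&=u^{m+1}+\oW\Big(\gamma u^{m+1}+\frac{m+1}m\,\oU\oN u^m\Big).\label{eqW}
\end{align}
In both equations, the series in parentheses is $O(u^{m+2})$.

Call $n-m$ the offset of the entry $[u^n]\,\oQ u^m$. We show that the entries of $\oQ$ have the required form, by induction on the offset and, for a fixed offset, on the column $m$. The first column is zero. Take the coefficient of $u^{m+1+d}$ in \eqref{eqric}. On the right, the outer $\oQ$ contributes only entries of offset less than $d$. The operator $\oN$ contributes entries of $\oQ$ of offset less than $d$, and possibly the entry of offset $d$ in column $m$. All these are covered by the induction hypothesis, and no subtraction occurs.

So $\oQ$ is positive, and then so are $\oN$ and $\oT$. Induction on the offset in \eqref{eqW} gives the positivity of $\oW$.
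\end{proof}

\subsection{The columns of the inverse}
Put $\Phi_k=\oL^{-1}(v^k)$. Lemma \ref{lemjac}, applied to $\delta=\partial/\partial S_k$, gives
\begin{equation}\label{eqPhi}
\Phi_k=\frac1k\sum_{m\ge1}\frac1m\,\frac{\partial R_{m+1}}{\partial S_k}\,u^m .
\end{equation}
By \eqref{T3}, we have $\oL=\oO_+\oT$. Using lemma \ref{lemshift} once, and then a second time, we get
\begin{equation}\label{eqvL}
v\,\oL=\oO_-\oU\oT,\qquad v^2\,\oL=\oO_-\oU\oQ\oU\oT .
\end{equation}
The first equality shows that each column is obtained from the previous one by a positive operator:
\begin{equation}\label{eqnext}
\Phi_{k+1}=\oW\oU\oT\,\Phi_k .
\end{equation}

It remains to find the first column. Let $\theta=\sum_kS_k\,\partial/\partial S_k$ be the derivation which multiplies a monomial in the $S_k$ by its number of factors. For $j\ge2$, the values \eqref{eqdiag} allow us to write
\[
\oU\oQ\oU\oT\,u^{j-1}=\frac{2(j-1)^2}{j(j+1)}\,u^{j+1}+\rho_j,\qquad\rho_j=O(u^{j+2}).
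\]

\begin{Prop}\label{propfirst}
We have $\Phi_1=u+\oW\,\Xi$, where
\begin{multline*}
\Xi=\gamma u+\oU(1+\oQ)\eta u\\
+\sum_{j\ge2}\Big(\frac{j-1}j\,R_j\,\oU\oN u^j+\frac{\theta R_j}{j-1}\,\rho_j+\frac{2(j-1)}{j(j+1)}\,(\theta R_j-R_j)\,u^{j+1}\Big).
\end{multline*}
\end{Prop}

\begin{proof}
By lemma \ref{lemshift},
\begin{equation}\label{eqv}
v=v\,\oE_-u+v^2\sum_{k\ge1}kS_kv^k .
\end{equation}
For the second term, we use lemma \ref{lemjac} with $\delta=\theta$, and then \eqref{eqvL}:
\[
v^2\sum_{k\ge1}kS_kv^k=\oO_-\sum_{j\ge2}\Big(\frac{2(j-1)}{j(j+1)}\,\theta R_j\,u^{j+1}+\frac{\theta R_j}{j-1}\,\rho_j\Big).
\]
For the first term, \eqref{T5} and lemma \ref{lemshift} give
\[
v\,\oE_-u=v\,\oE_+u+v\,\oO_+(1+\oQ)\eta u=\oE_-u^2+\oO_-\oU(1+\oQ)\eta u .
\]
The definition of $C$ implies
\[
u^2=Du-\sum_{j\ge2}\frac{j-1}{j+1}\,R_j\,Du^{j+1}.
\]
Since $\oO_-u=0$, equation \eqref{T4} gives $\oE_-Du=\oL u+\oO_-\gamma u$. The other terms are given by \eqref{eqkey}. Hence
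\[
\oE_-u^2=\oL u+\oO_-\Big(\gamma u+\sum_{j\ge2}\Big(\frac{j-1}j\,R_j\,\oU\oN u^j-\frac{2(j-1)}{j(j+1)}\,R_j\,u^{j+1}\Big)\Big).
\]
Substituting these expressions in \eqref{eqv}, we obtain $v=\oL u+\oO_-\Xi$. Now apply $\oL^{-1}$.
\end{proof}

\begin{example}
Equations \eqref{eqric} and \eqref{eqW} give $\oQ u^2=\frac13u^2+\frac{16}{15}u^4+O(u^5)$ and $\oW u^3=\frac13u^3+u^5+O(u^6)$. Then $\Xi=u^3+(1+5S_1)u^5+O(u^6)$, and
\[
\Phi_1=u+\tfrac13u^3+\tfrac15(7+10S_1)u^5+O(u^6).
\]
This agrees with $R_4=S_3+S_1$ and $R_6=S_5+15S_3+5S_1^2+7S_1$.
\end{example}

\subsection{End of the proof of the sign rule}
We prove that $R_n\in\A_+$ by induction on $n$, starting from $R_2=S_1$. All the $S_k$ vanish when the $R_j$ do. So no $R_j$ has a constant term as a polynomial in the $S_k$.

Assume that $R_j\in\A_+$ for $j<n$. Every monomial of such an $R_j$ has at least one factor, so both $\theta R_j$ and $\theta R_j-R_j$ belong to $\A_+$. This disposes of the only minus sign in proposition \ref{propfirst}.

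Let $m\le n-1$. The coefficient of $u^m$ in $\Xi$ involves only the summands with $j<m$, and only entries of positive operators which are polynomials in $R_2,\dots,R_{m-1}$. It therefore belongs to $\A_+$. By propositions \ref{propric} and \ref{propfirst} and by \eqref{eqnext}, the same is true of the coefficient of $u^m$ in every $\Phi_k$.

Taking $m=n-1$ in \eqref{eqPhi}, we find that $\partial R_n/\partial S_k\in\A_+$ for all $k$. As $R_n$ has no constant term, $R_n\in\A_+$. This proves the sign rule of theorem \ref{thinv}. The part of degree $n$ is $\Sigma_{n-1}$, because the part of degree $n$ of $K_{n-1}$ is $R_n$.\qed

\section{Particular coefficients}\label{sectcoef}

\subsection{Linear terms of characters}

\begin{proof}[Proof of theorem \ref{thlin}]
If $\mu=(k)$, then $f_\mu(x)=x^k$ and the statement is clear. Let $l(\mu)\ge2$, and let $\sum_j\kappa_jw_{j,|\mu|-j}$ be the linear part of the polynomial given by theorem \ref{thkp}.

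We compute the $\kappa_j$ on an infinitesimal soliton. Over $\Q[p,q,\varepsilon]/(\varepsilon^2)$, put
\[
F=\varepsilon\exp\sum_{k\ge1}t_k(p^k-q^k).
\]
Then $e^{\nabla_a}F=\frac{1-aq}{1-ap}F$, and both sides of \eqref{eqfay} are equal to $\frac{ab(p-q)^2}{(1-ap)(1-bp)}F$. So $F$ is a KP potential. All non-linear monomials in the $w_{j,r}$ vanish on it, whence
\[
\prod_{s=1}^{l(\mu)}(p^{\mu_s}-q^{\mu_s})=\sum_j\kappa_j\,(p^j-q^j)(p-q)^{|\mu|-j}.
\]
Set $q=p-1$ and sum over $p=1,\dots,x$. This gives $f_\mu(x)=\sum_j\kappa_jx^j$.

By \eqref{eqw}, the coefficient of $\Sigma_j$ in $\Sigma'_\mu$ is $\kappa_j\,(|\mu|-1)!/(j-1)!$. Connected characters have no constant term, so only the one-block partition contributes linear terms to \eqref{eqconn}. It carries the sign $(-1)^{l(\mu)-1}$.
\end{proof}

\subsection{Monomials in the inverse Kerov polynomials}

\begin{proof}[End of the proof of theorem \ref{thinv}]
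Write $A\succeq B$ if $A-cB\in\A_+$ for some rational $c>0$. Let $g\ge1$, and let $S_kM$ be a monomial of degree $n-2g$. The monomial $M$, possibly equal to $1$, has degree $d=n-2g-k-1$.

We now know that all terms in \eqref{eqnext} and in proposition \ref{propfirst} have coefficients in $\A_+$. So we may keep only the diagonal entries \eqref{eqdiag} of $\oW$ and $\oT$, and only the term $\gamma u$ of $\Xi$. Note that $n-k=2g+1+d\ge3$, and that $D^{2g}$ has a strictly positive coefficient in $\gamma$. We obtain
\[
\frac{\partial R_n}{\partial S_k}\succeq[u^{n-1}]\Phi_k\succeq[u^{n-k}]\Phi_1\succeq[u^{2g+1+d}]D^{2g}u\succeq[u^d]C .
\]
Every monomial of degree $d$ in the $R_j$ occurs in $[u^d]C$, and $R_j\succeq S_{j-1}$. So $[u^d]C\succeq M$, and $S_kM$ occurs in $R_n$.
\end{proof}

\end{document}
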